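\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{note}[definition]{Note}
\newtheorem{assumption}[definition]{Assumption}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\newcommand{\qn}[1]{\langle #1\rangle}
\newenvironment{proof}[1][Proof]{\noindent{\it #1:}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf The $q$-tetrahedron algebra and\\ distance-regular graphs that need not be thin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be the subconstituent algebra of a distance-regular graph of
$q$-Racah type. Ito and Terwilliger obtained a homomorphism from the
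$q$-tetrahedron algebra $\boxtimes_q$ into $T$ whose image generates $T$
over its center. They assumed that all irreducible $T$-modules are thin,
and conjectured that this is unnecessary. We prove the conjecture, for
all $q$ including roots of unity. We also treat the graphs with classical
parameters $(D,b,\alpha,\beta)$ and $b=q^2\neq1$. Here the homomorphism
exists and is unique if $\alpha/(b-1)\geq1$, and does not exist if
$\alpha=0$. In particular it exists for the Grassmann graphs and the twisted
Grassmann graphs. The proofs use a tensor product theorem for tridiagonal
pairs that is valid at roots of unity and in every characteristic.

\medskip
\noindent{\bf Keywords}. $q$-tetrahedron algebra, distance-regular graph,
subconstituent algebra, tridiagonal pair, classical parameters.
\hfil\break
\noindent{\bf 2020 Mathematics Subject Classification}.
Primary: 05E30. Secondary: 15A21, 17B37.
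\end{abstract}

\section{Introduction}

The $q$-tetrahedron algebra $\boxtimes_q$ was introduced by Ito and
Terwilliger \cite{qtet}, who connected it to distance-regular graphs in
\cite{selfdual,source}. To describe the connection, let $\Gamma$ be a
$Q$-polynomial distance-regular graph of diameter $D\geq3$ whose eigenvalue
and dual eigenvalue sequences have the form
\begin{equation}\label{eq:graph}
\theta_i=\eta+uq^{2i-D}+vq^{D-2i},\qquad
\theta^*_i=\eta^*+u^*q^{2i-D}+v^*q^{D-2i}.
\end{equation}
The subconstituent algebra $T$ is generated by the adjacency matrix $A$ and
the dual adjacency matrix $A^*$. It contains two invertible central elements
$\Phi,\Psi$, defined in Section 7. We look for an algebra homomorphism
$\vartheta:\boxtimes_q\to T$ such that
\begin{equation}\label{eq:main}
\begin{split}
A&=\eta I+u\Phi\Psi^{-1}\vartheta(x_{01})+v\Psi\Phi^{-1}\vartheta(x_{12}),\\
A^*&=\eta^*I+u^*\Phi\Psi\,\vartheta(x_{23})+v^*\Psi^{-1}\Phi^{-1}\vartheta(x_{30}).
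\end{split}
\end{equation}
The main theorem of \cite{source} gives $\vartheta$ under two hypotheses:
$\Gamma$ has $q$-Racah type, meaning $uvu^*v^*\neq0$, and every irreducible
$T$-module is thin. The cycles are the only examples listed there. That paper
ends with the conjecture that the second hypothesis can be dropped.

\medskip
\noindent
We prove the following, with no thinness hypothesis.
\begin{itemize}
\item If $\Gamma$ has $q$-Racah type then $\vartheta$ exists
(Theorem \ref{thm:racah}). This is the conjecture.
\item Suppose $\Gamma$ has classical parameters $(D,b,\alpha,\beta)$ with
$b=q^2\neq1$, in which case $u^*=0$. Then $\vartheta$ exists and is unique if
$\alpha/(b-1)\geq1$, and does not exist if $\alpha=0$. For the other $\alpha$
we give a necessary and sufficient condition (Theorem \ref{thm:classical}).
This settles the matter for all the families of unbounded diameter with such
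parameters that are known to us.
\item Over any algebraically closed field and for any $q$, a tridiagonal pair
of $q$-Racah type is a tensor product of evaluation modules, and carries a
$\boxtimes_q$-action of the above kind (Theorem \ref{thm:td}).
\end{itemize}

\noindent
We compare these results with earlier work. Over $\C$ and for $q$ not a root
of unity, Ito and Terwilliger \cite{aug} proved the tensor product
decomposition, and Miki \cite{miki} related the modules for the quantum loop
algebra to those for $\boxtimes_q$. That case of the conjecture can be derived
from their work, although we have not seen this recorded. The conjecture also
allows roots of unity, and these occur already for the cycles. For such $q$ the
tridiagonal pairs of $q$-Racah type are classified in \cite{qracah}, but they
are obtained only as subquotients of tensor products, and this does not make
them $\boxtimes_q$-modules. Terwilliger \cite{ter} put two
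$\boxtimes_q$-module structures on every pair of $q$-Racah type; these
do not express $A^*$ in terms of $x_{23},x_{30}$. For graphs with classical
parameters, the case $\alpha=b-1$ is treated in \cite{selfdual}. For the
tridiagonal pairs that arise when $\alpha\neq b-1$, Funk-Neubauer \cite{fn}
showed that a $\boxtimes_q$-action exists exactly when a certain scalar is
nonzero. We show that for a graph with $\alpha/(b-1)>1$ this scalar is, up to a
nonzero factor, a value of a positive definite form.

We borrow the Drinfel'd polynomial and the plan of matching it with a tensor
product from \cite{aug,qracah}, and the use of flags from \cite{itt,qtet}.
Testing irreducibility by singular vectors is a standard method for Yangians
and quantum affine algebras; compare \cite{cp,aug}. What frees us from
restrictions on $q$ is the recursion in Section 5, together with a greedy choice
of the tensor factors.

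\medskip
\noindent
Here is the plan. Sections 2 and 3 review $\boxtimes_q$ and
tridiagonal pairs. Section 4 introduces the tensor products, and Section 5
gives a condition for their irreducibility. Section 6 turns tridiagonal pairs
into $\boxtimes_q$-modules. Section 7 reviews distance-regular graphs, and
Section 8 contains the main results.

\medskip
\noindent
Throughout, $\F$ is an algebraically closed field, and $q\in\F$ is nonzero with
$q^2\neq1$. For $n\in\Z$ we write $\qn{n}=q^n-q^{-n}$.

\section{The $q$-tetrahedron algebra $\boxtimes_q$}

Call an ordered pair $(X,Y)$ of elements of an algebra a {\it $q$-Weyl pair} if
$qXY-q^{-1}YX=q-q^{-1}$.

\begin{definition}\label{def:qtet}\rm \cite[Definition 6.1]{qtet}
The $\F$-algebra $\boxtimes_q$ has generators $x_{i,i+1}$, $x_{i,i+2}$
$(i\in\Z/4\Z)$, subject to the following relations for all $i$:
\begin{enumerate}
\item[(i)] $x_{i,i+2}x_{i+2,i}=1$;
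\item[(ii)] $(x_{i-1,i},x_{i,i+1})$, $(x_{i-1,i},x_{i,i+2})$,
$(x_{i-2,i},x_{i,i+1})$ are $q$-Weyl pairs;
\item[(iii)] $X^3Y-YX^3=(q^2+1+q^{-2})(X^2YX-XYX^2)$ for $X=x_{i,i+1}$ and
$Y=x_{i+2,i+3}$.
\end{enumerate}
\end{definition}

\noindent
For a linear map $X$ on a vector space $M$, let $M_X(\theta)$ be the kernel of
$X-\theta$.

\begin{lemma}\label{lem:weyl}
{\rm\cite[Lemmas 11.2, 11.3]{qtet}}
Let $X,Y$ be linear maps on $M$, and let $0\neq\theta\in\F$. The $q$-Weyl
relation for $(X,Y)$ holds on $M_X(\theta)$ if and only if
$(Y-\theta^{-1})M_X(\theta)\subseteq M_X(q^{-2}\theta)$. It holds on
$M_Y(\theta)$ if and only if
$(X-\theta^{-1})M_Y(\theta)\subseteq M_Y(q^2\theta)$.
\end{lemma}
\begin{proof}
The map $qXY-q^{-1}YX-\qn1$ agrees with $q(X-q^{-2}\theta)(Y-\theta^{-1})$ on
$M_X(\theta)$, and with $-q^{-1}(Y-q^2\theta)(X-\theta^{-1})$ on $M_Y(\theta)$.
\end{proof}

\begin{proposition}\label{prop:known}
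{\rm\cite[Lemma 6.3 and Theorems 10.3, 10.4, 12.3]{qtet}}
Assume that $q$ is not a root of unity, and let $V$ be a finite-dimensional
irreducible $\boxtimes_q$-module. There exist $d\geq0$ and $\varepsilon=\pm1$
such that every generator is diagonalizable on $V$ with eigenvalues
$\varepsilon q^{d-2i}$ $(0\leq i\leq d)$. If $\varepsilon=1$, then
$x_{12},x_{30}$ act irreducibly on $V$, and their action determines the
$\boxtimes_q$-module structure.
\end{proposition}

\section{Tridiagonal pairs and the split decomposition}

In Sections 3--6 we fix scalars $\eta,u,v,\eta^*,u^*,v^*\in\F$, called the
{\it parameters}. Put
\[
f(z)=uu^*z+vv^*z^{-1},\qquad g(n)=uv^*q^n+vu^*q^{-n}.
\]
Every diameter $d$ that we consider is assumed to satisfy $\qn i\neq0$ for
$1\leq i\leq d$. Given $d$, put
\[
\theta_i=\eta+uq^{2i-d}+vq^{d-2i},\qquad
\theta^*_i=\eta^*+u^*q^{2i-d}+v^*q^{d-2i}.
\]
We call $d$ {\it regular} if $\theta_0,\ldots,\theta_d$ are mutually distinct
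and $\theta^*_0,\ldots,\theta^*_d$ are mutually distinct. This condition
already implies $\qn i\neq0$ for $1\leq i\leq d$.

\begin{definition}\label{def:td}\rm \cite{itt}
Let $d$ be regular and let $V$ be a nonzero finite-dimensional vector space.
A {\it tridiagonal pair} of diameter $d$ on $V$, with the above parameters,
is a pair of linear maps $A,A^*$ on $V$ such that:
\begin{enumerate}
\item[(i)] $A$ and $A^*$ are diagonalizable, with eigenvalues
$\{\theta_i\}_{i=0}^d$ and $\{\theta^*_i\}_{i=0}^d$;
\item[(ii)] the corresponding primitive idempotents satisfy
$E_iA^*E_j=0$ and $E^*_iAE^*_j=0$ whenever $|i-j|>1$;
\item[(iii)] only the subspaces $0$ and $V$ are invariant under both $A$ and $A^*$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:split}\rm
A {\it split space} of diameter $d$ is a finite-dimensional space
$M=M_0\oplus\cdots\oplus M_d$ with all $M_i\neq0$ and $\dim M_0=1$, together
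with linear maps $R,L$ of degrees $1,-1$. It is {\it irreducible} if $0,M$ are
the only graded subspaces invariant under $R,L$. Let $\zeta_i$ be the
eigenvalue of $L^iR^i$ on $M_0$. The {\it Drinfel'd polynomial} of $M$ is
\[
P_M(\lambda)=\sum_{i=0}^d
\frac{(-1)^i\zeta_i}{\qn1^2\qn2^2\cdots\qn i^2}
\prod_{h=0}^{d-i-1}\bigl(\lambda-g(2h)\bigr).
\]
The {\it associated maps} $A,A^*$ act on $M_i$ as $\theta_{d-i}+R$ and
$\theta^*_i+L$ respectively.
\end{definition}

\noindent
The polynomial $P_M$ is monic of degree $d$, and it determines the $\zeta_i$.
Also $P_M(g(0))\neq0$ if and only if $\zeta_d\neq0$. Suppose $d$ is regular.
Since the associated maps are block triangular, they satisfy Definition
\ref{def:td}(i), and
\[
\dim E_{d-i}M=\dim M_i,\qquad E^*_0M=M_0,\qquad \ker E_d=M_1+\cdots+M_d.
\]

\begin{lemma}\label{lem:zeta}
Let $M$ be a split space of regular diameter $d$, and let $w\in M_0$. Then
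\begin{equation}\label{eq:zeta}
E^*_0\prod_{h=0}^{i-1}(A-\theta_{d-h})\,w=
\frac{\zeta_i\,w}{\prod_{h=1}^i(\theta^*_0-\theta^*_h)}\qquad(0\leq i\leq d).
\end{equation}
Moreover $E^*_0E_dw=\chi w$, where
$\chi=\sum_{i=0}^d\zeta_i\prod_{h=1}^i
(\theta_d-\theta_{d-h})^{-1}(\theta^*_0-\theta^*_h)^{-1}$.
\end{lemma}
\begin{proof}
We have $\prod_{h=0}^{i-1}(A-\theta_{d-h})w=R^iw$ and
$\prod_{h=1}^i(A^*-\theta^*_h)R^iw=\zeta_iw$. Applying $E^*_0$ to the second
equation gives (\ref{eq:zeta}). The vector
$\sum_iR^iw\prod_{h=1}^i(\theta_d-\theta_{d-h})^{-1}$ is killed by $A-\theta_d$
and is congruent to $w$ modulo $\ker E_d$, so it equals $E_dw$. Now use
(\ref{eq:zeta}).
\end{proof}

\noindent
By (\ref{eq:zeta}), the polynomial $P_M$ depends only on $A,A^*$ and the
parameters. The next proposition collects known facts. In the cited papers the
ordering of the $E_i$ is the reverse of ours.

\begin{proposition}\label{prop:td}
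Let $A,A^*$ be a tridiagonal pair of diameter $d$ on $V$.
\begin{enumerate}
\item[\rm(i)] {\rm\cite[Theorem 4.6]{itt}, \cite[Theorem 1.3]{structure}}
The subspaces
$(E^*_0V+\cdots+E^*_iV)\cap(E_0V+\cdots+E_{d-i}V)$ make $V$ a split space with
associated maps $A,A^*$.
\item[\rm(ii)] {\rm\cite[Section 8]{sharp}} We have $\zeta_d\neq0$ and
$\chi\neq0$.
\item[\rm(iii)] {\rm\cite[Theorem 1.6]{structure}} The parameters and $P_V$
determine the pair up to isomorphism.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:irr}
Let $M$ be an irreducible split space of regular diameter $d$ with
$\chi\neq0$. Then its associated maps satisfy Definition
{\rm\ref{def:td}(iii)}.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the algebra generated by $A,A^*$. Pick $0\neq w\in M_0$ and
a linear functional $\phi$ with kernel $M_1+\cdots+M_d$. As $B$ runs over the
words in $R,L$, the vectors $Bw$ span $M$ and the functionals $\phi B$ have no
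common kernel, by irreducibility. For $y\in M_i$ we have
$Ry=(A-\theta_{d-i})y$ and $Ly=(A^*-\theta^*_i)y$. For a functional $\psi$
that vanishes on all $M_j$ with $j\neq i$, we have
$\psi R=\psi(A-\theta_{d-i})$ and $\psi L=\psi(A^*-\theta^*_i)$. Hence
$Bw\in\mathcal Aw$ and $\phi B\in\phi\mathcal A$.

Let $N\neq0$ be an $\mathcal A$-invariant subspace. Then $\phi(N)\neq0$, so
$E_dN\neq0$. Since $\dim E_dM=1$ we get $E_dw\in N$. So $N$ contains
$E^*_0E_dw=\chi w$, and $N\supseteq\mathcal Aw=M$.
\end{proof}

\section{Some modules for $U_q(\widehat{\mathfrak{sl}}_2)$}

In this section we consider graded spaces $M=M_0\oplus\cdots\oplus M_d$ with
maps $r_1,r_2$ of degree $1$ and $l_1,l_2$ of degree $-1$. The map $K$ acts on
$M_i$ as $q^{2i-d}$. On a tensor product of two such spaces we use the total
degree, and let
\[
\begin{array}{ll}
X\ \mbox{ act as }\ X\otimes K^{-1}+1\otimes X&\qquad(X=r_1,l_2),\\
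X\ \mbox{ act as }\ X\otimes K+1\otimes X&\qquad(X=r_2,l_1).
\end{array}
\]
This product is associative. The following definition is taken from the proof
of \cite[Lemma 6.8]{source}, in a different notation; see also \cite{irt}.

\begin{definition}\label{def:eval}\rm
Let $0\neq s\in\F$ and $\ell\geq1$. The {\it evaluation module} $M(s,\ell)$ has
a basis $e_0,\ldots,e_\ell$, with $e_k$ of degree $k$ and
\begin{align*}
r_1e_k&=sq^{\ell-1-k}\qn{k+1}e_{k+1},&
l_1e_k&=q^{k-1}\qn{\ell-k+1}e_{k-1},\\
r_2e_k&=-q^{k+1-\ell}\qn{k+1}e_{k+1},&
l_2e_k&=-s^{-1}q^{1-k}\qn{\ell-k+1}e_{k-1}.
\end{align*}
Here $e_{-1}=e_{\ell+1}=0$. Its {\it string} is
$S(s,\ell)=\{s,sq^2,\ldots,sq^{2\ell-2}\}$. A {\it product module} is a tensor
product
\begin{equation}\label{eq:prod}
M=M(s_m,\ell_m)\otimes\cdots\otimes M(s_1,\ell_1).
\end{equation}
It has diameter $d=\ell_1+\cdots+\ell_m$, and we abbreviate
$S_j=S(s_j,\ell_j)$. For $m=0$ we get the one-dimensional {\it trivial module}.
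\end{definition}

\noindent
On a product module define $x_{13}=K$, $x_{31}=K^{-1}$ and
\[
x_{01}=K^{-1}+r_1,\qquad x_{12}=K+r_2,\qquad
x_{23}=K+l_1,\qquad x_{30}=K^{-1}+l_2.
\]
These maps do not involve the parameters. Each is diagonalizable with
eigenvalues $q^{d-2i}$ $(0\leq i\leq d)$. We view $M$ as a split space with
\[
R=ur_1+vr_2,\qquad L=u^*l_1+v^*l_2.
\]
Its associated maps are
\begin{equation}\label{eq:AA}
A=\eta+ux_{01}+vx_{12},\qquad A^*=\eta^*+u^*x_{23}+v^*x_{30}.
\end{equation}
Suppose $M=M(s,\ell)\otimes W$, where $W$ is a product module of diameter $n$.
For $w\in W_j$ we have
\begin{equation}\label{eq:RL}
\begin{split}
R(e_k\otimes w)&=e_k\otimes Rw+a_{k,j}\,e_{k+1}\otimes w,\\
L(e_k\otimes w)&=e_k\otimes Lw+c_{k,j}\,e_{k-1}\otimes w,
\end{split}
\end{equation}
where
\begin{align*}
a_{k,j}&=\qn{k+1}\bigl(usq^{n+\ell-1-k-2j}-vq^{k+2j+1-n-\ell}\bigr),\\
c_{k,j}&=\qn{\ell-k+1}\bigl(u^*q^{k+2j-1-n}-v^*s^{-1}q^{n+1-k-2j}\bigr).
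\end{align*}
Observe that $a_{-1,j}=c_{\ell+1,j}=0$.

\begin{lemma}\label{lem:embed}
The module {\rm(\ref{eq:prod})} embeds in a tensor product of the modules
$M(z,1)$, with one factor for each $j$ and each $z\in S_j$. The embedding
preserves degrees and commutes with $r_1,r_2,l_1,l_2$.
\end{lemma}
\begin{proof}
For $\ell\geq2$ consider the injection
\[
M(s,\ell)\to M(s,1)\otimes M(sq^2,\ell-1),\qquad
e_k\mapsto q^ke_0\otimes e_k+q^{k-1}e_1\otimes e_{k-1}.
\]
On comparing coefficients, the condition that it commute with each of the four
maps reduces to one of the identities
$\qn{h+1}=q^{\pm1}\qn h+q^{\mp h}\qn1$. Now iterate.
\end{proof}

\begin{lemma}\label{lem:drin}
For the module {\rm(\ref{eq:prod})},
$P_M(\lambda)=\prod_{j=1}^m\prod_{z\in S_j}(\lambda-f(z))$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:embed} and induction, it suffices to show that
$P_M=(\lambda-f(s))P_W$ when $M=M(s,1)\otimes W$. By (\ref{eq:RL}),
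\begin{align*}
\zeta_i(M)&=\zeta_i(W)+\Bigl(\sum_{j=0}^{i-1}a_{0,j}\Bigr)
\Bigl(\sum_{j=0}^{i-1}c_{1,j}\Bigr)\zeta_{i-1}(W)\\
&=\zeta_i(W)+\qn i^2\bigl(f(s)-g(2n+2-2i)\bigr)\zeta_{i-1}(W).
\end{align*}
Substitute this in Definition \ref{def:split}. The term of $P_W$ that contains
$\zeta_i(W)$ gets multiplied by
$(\lambda-g(2n-2i))-(f(s)-g(2n-2i))=\lambda-f(s)$.
\end{proof}

\begin{note}\label{note:generic}\rm
The matrices of $K^{\pm1},r_1,r_2,l_1,l_2$ on (\ref{eq:prod}) have entries in
$\Z[q^{\pm1},s_1^{\pm1},\ldots,s_m^{\pm1}]$. Consider an identity among these
matrices whose coefficients are integer polynomials in $q^{\pm1}$ and the
parameters. To prove it, we may assume that $\F=\C$ and that $q$, the $s_j$ and
the parameters are algebraically independent. We call this the
{\it generic case}.
\end{note}

\begin{lemma}\label{lem:rel}
The following hold on a product module $M$ of diameter $d$.
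\begin{enumerate}
\item[\rm(i)] All relations of Definition {\rm\ref{def:qtet}} that do not
involve $x_{02},x_{20}$ are satisfied.
\item[\rm(ii)] For $X=x_{i-1,i}$ and $Y=x_{i,i+1}$, we have
$(Y-q^d)M_X(q^{-d})=0$ and $(X-q^{-d})M_Y(q^d)=0$.
\item[\rm(iii)] If $d$ is regular then $A,A^*$ satisfy Definition
{\rm\ref{def:td}(ii)}.
\end{enumerate}
\end{lemma}
\begin{proof}
Each primitive idempotent of a map is a nonzero multiple of a product of linear
factors in that map. So all three claims are identities as in Note
\ref{note:generic}, and we may work in the generic case. By Lemma
\ref{lem:embed} we may assume that all $\ell_j=1$. Put $\xi=-q^{-1}\qn1^2$.
Then $M$ is a module for $U_q(\widehat{\mathfrak{sl}}_2)$, on which the
Chevalley generators act by
\[
K_0=K_1^{-1}=K,\qquad e^+_0=r_2,\qquad e^+_1=l_2,\qquad
\xi e^-_0K_0=l_1,\qquad \xi e^-_1K_1=r_1.
\]
Indeed $M(s,1)$ is the module $V(q\qn1^2s^{-1})$ of \cite[Section 5]{qracah},
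via $e_0=x$, $e_1=-\qn1s^{-1}y$, and our tensor product is the one used there.

(i) These are the relations of the equitable presentation
\cite[Proposition 3.2]{source}, after applying the automorphism
$K_i\mapsto K_i^{-1}$, $e^\pm_i\mapsto e^\mp_i$. The equitable generators
$x_0,y_0,z_0,x_1,y_1,z_1$ then act as
$x_{31},x_{12},x_{23},x_{13},x_{30},x_{01}$.

(ii) Use (i) and Lemma \ref{lem:weyl}. In the generic case $q^{\pm(d+2)}$ are
not eigenvalues of $X$ or $Y$.

(iii) The maps $R,L$ are those of \cite[Definition 6.2]{qracah}, with
$(b,c,b^*,c^*)=(v,u,u^*,v^*)$. Therefore $A,A^*$ satisfy the tridiagonal
relations; see \cite[Section 4 and Lemma 6.5]{qracah} and
\cite[Section 1.2]{aug}. After replacing $A$ by $A-\eta$, the first of these
states that $A$ commutes with
\[
A^2A^*-(q^2+q^{-2})AA^*A+A^*A^2+uv\qn2^2A^*.
\]
Multiplying the commutator by $E_i$ on the left and $E_j$ on the right gives
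\[
(\theta_i-\theta_{j-1})(\theta_i-\theta_j)(\theta_i-\theta_{j+1})E_iA^*E_j=0.
\]
In the generic case the scalar is nonzero for $|i-j|>1$. The second relation
treats $E^*_iAE^*_j$ in the same way.
\end{proof}

\section{Irreducibility of the product modules}

In this section we prove the following.

\begin{proposition}\label{prop:irr}
Assume that the product module {\rm(\ref{eq:prod})} satisfies
\begin{enumerate}
\item[\rm(a)] $f(z)\neq g(0)$ for all $j$ and all $z\in S_j$;
\item[\rm(b)] $f(z)\neq f(s_iq^{-2})$ and $f(z)\neq f(s_iq^{2\ell_i})$ for all
$i<j$ and all $z\in S_j$.
\end{enumerate}
Then it is irreducible as a split space.
\end{proposition}

\noindent
The proof comes after three lemmas. In these lemmas $M=M(s,\ell)\otimes W$,
where $W$ is a product module of diameter $n$. For nonzero $z\in\F$ define
\begin{align*}
\gamma_{n,j}(z)&=u^*q^{2j-n}-v^*z^{-1}q^{n-2j},\\
\nu_n(z)&=\qn1\qn2\bigl(g(2n-3)-f(zq^{-1})\bigr),\\
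\Delta_{k,j}&=a_{k,j}c_{k+1,j}-a_{k-1,j+1}c_{k,j}.
\end{align*}

\begin{lemma}\label{lem:id}
Put $\pi=\qn1\qn2(uu^*sq^{-1}-vv^*z^{-1}q)$. Then
\begin{gather}
c_{k,j}=q^{k-1}\qn{\ell-k+1}\gamma_{n,j}(sq^{2k-2}),\qquad
\Delta_{k,0}-\Delta_{k-1,1}=\nu_n(sq^{2k-2}),\label{eq:i1}\\
\Delta_{1,0}-\Delta_{0,0}=\nu_{n+\ell}(s),\qquad
\Delta_{0,0}-\Delta_{0,1}=\nu_n(z)-\nu_{n+\ell}(z),\label{eq:i2}\\
a_{0,0}\gamma_{n+\ell,1}(z)-a_{0,1}\gamma_{n+\ell,0}(z)=\pi,\qquad
\nu_{n+\ell}(s)-\nu_{n+\ell}(z)=(z/s-1)\pi,\label{eq:i3}\\
(z/s-1)\gamma_{n+\ell,j}(z)-c_{1,j}=(q^{-\ell}z/s-q^\ell)\gamma_{n,j}(z).
\label{eq:i4}
\end{gather}
\end{lemma}
\begin{proof}
With $p=2n+\ell-1-2k-4j$ we have
\begin{align}
a_{k,j}c_{k+1,j}&=\qn{k+1}\qn{\ell-k}\bigl(f(sq^{\ell-1})-g(p)\bigr),
\label{eq:ac}\\
a_{k-1,j+1}c_{k,j}&=\qn{k}\qn{\ell-k+1}\bigl(f(sq^{\ell-3})-g(p)\bigr).\notag
\end{align}
Subtracting gives
\[
\Delta_{k,j}=C-\qn2\bigl(uu^*sq^{2k-2}-vv^*s^{-1}q^{2-2k}\bigr)
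-\qn1\qn{\ell-2k}g(p),
\]
where $C$ is independent of $k,j$. This yields the identities that involve
$\Delta$. The others follow on expanding both sides.
\end{proof}

\begin{definition}\rm
A nonzero homogeneous vector $y$ in a split space is {\it singular} if $Ly=0$
and $LRy\in\F y$. A nonzero scalar $z$ is {\it resonant} for a product module
$W$ of diameter $n$ if there exist $0\neq w\in W_0$ and $y\in W_1$ such that
\begin{equation}\label{eq:res}
Ly=\gamma_{n,0}(z)w,\qquad
\bigl(LR-\zeta_1(W)-\nu_n(z)\bigr)y=\gamma_{n,1}(z)Rw.
\end{equation}
For the trivial module we read $W_1=0$ and $\zeta_1(W)=0$.
\end{definition}

\begin{lemma}\label{lem:sing}
Assume that all singular vectors of $W$ have degree $0$, and that $M$ has a
singular vector of positive degree. Then some element of $S(s,\ell)$ is resonant
for $W$.
\end{lemma}
\begin{proof}
Let $y$ be singular of degree $h>0$, with $LRy=\mu y$. Write
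$y=\sum_{i=0}^ke_i\otimes w_i$ with $w_i\in W_{h-i}$ and $w_k\neq0$, and put
$w_{k+1}=0$. By (\ref{eq:RL}), the equation $Ly=0$ says
\[
Lw_i=-c_{i+1,h-i-1}w_{i+1}\qquad(0\leq i\leq k).
\]
Using this, the coefficient of $e_i$ in $LRy=\mu y$ becomes
\[
LRw_i+\Delta_{i,h-i}w_i+c_{i+1,h-i}Rw_{i+1}=\mu w_i\qquad(0\leq i\leq k).
\]
The case $i=k$ shows that $w_k$ is singular. Hence $w_k\in W_0$, so $k=h\geq1$
and $\mu=\zeta_1(W)+\Delta_{k,0}$. The case $i=k-1$ now reads
\[
Lw_{k-1}=-c_{k,0}w_k,\qquad
\bigl(LR-\zeta_1(W)-\Delta_{k,0}+\Delta_{k-1,1}\bigr)w_{k-1}=-c_{k,1}Rw_k.
\]
By (\ref{eq:i1}) this is (\ref{eq:res}) for $z=sq^{2k-2}$, with the vectors
$w_{k-1}\in W_1$ and $-q^{k-1}\qn{\ell-k+1}w_k\in W_0$. The last vector is
nonzero since $1\leq k\leq\ell$.
\end{proof}

\begin{lemma}\label{lem:descent}
Assume $\qn2\neq0$. Let $z$ be resonant for $M$, with $f(z)\neq f(sq^{-2})$ and
$f(z)\neq f(sq^{2\ell})$. Then $z$ is resonant for $W$.
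\end{lemma}
\begin{proof}
Write the vectors that satisfy (\ref{eq:res}) for $M$ as $e_0\otimes w$ and
$\kappa e_1\otimes w+e_0\otimes y$, where $0\neq w\in W_0$, $y\in W_1$ and
$\kappa\in\F$. Abbreviate $\gamma_j=\gamma_{n+\ell,j}(z)$, and note that
$\zeta_1(M)=\zeta_1(W)+\Delta_{0,0}$. The first equation of (\ref{eq:res}) gives
\begin{equation}\label{eq:d1}
Ly=(\gamma_0-\kappa c_{1,0})w.
\end{equation}
In the second equation take the coefficients of $e_0$ and $e_1$, and eliminate
$Ly$ by (\ref{eq:d1}). We obtain
\begin{gather}
\bigl(LR-\zeta_1(W)+\Delta_{0,1}-\Delta_{0,0}-\nu_{n+\ell}(z)\bigr)y
=(\gamma_1-\kappa c_{1,1})Rw,\label{eq:d2}\\
\kappa\bigl(\Delta_{1,0}-\Delta_{0,0}-\nu_{n+\ell}(z)\bigr)
=a_{0,0}\gamma_1-a_{0,1}\gamma_0.\label{eq:d3}
\end{gather}
By (\ref{eq:i2}) and (\ref{eq:i3}), equation (\ref{eq:d3}) says
$\kappa(z/s-1)\pi=\pi$. We have $\pi\neq0$, because
\[
(z-sq^{-2})qs^{-1}\pi=\qn1\qn2\bigl(f(z)-f(sq^{-2})\bigr).
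\]
So $\kappa(z/s-1)=1$. Now (\ref{eq:i4}) gives
\[
\gamma_j-\kappa c_{1,j}=\kappa'\gamma_{n,j}(z),\qquad
\kappa'=\kappa(q^{-\ell}z/s-q^\ell).
\]
Here $\kappa'\neq0$ since $z\neq sq^{2\ell}$. By (\ref{eq:i2}), the operator on
the left of (\ref{eq:d2}) is $LR-\zeta_1(W)-\nu_n(z)$. Thus (\ref{eq:d1}) and
(\ref{eq:d2}) say that $\kappa'w$ and $y$ satisfy (\ref{eq:res}) for $W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:irr}]
We first show by induction on $m$ that all singular vectors of $M$ have degree
$0$. This is clear for $m=0$. Suppose it fails for some $m\geq1$. By Lemma
\ref{lem:sing}, some $z\in S_m$ is resonant for
$M(s_{m-1},\ell_{m-1})\otimes\cdots\otimes M(s_1,\ell_1)$. Using (b), apply
Lemma \ref{lem:descent} $m-1$ times; note that $m\geq2$ implies $d\geq2$ and
$\qn2\neq0$. We find that $z$ is resonant for the trivial module, so
$\gamma_{0,0}(z)=0$. Then $f(z)-g(0)=(uz-v)\gamma_{0,0}(z)=0$, contrary to (a).

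Let $N\neq0$ be a graded subspace invariant under $R,L$. Its lowest nonzero
component is killed by $L$ and is invariant under $LR$, so it contains a
singular vector. Hence $M_0\subseteq N$.

To finish we pass to the dual space. Let $M'$ be the product module obtained by
the substitutions
\[
q\to q^{-1},\qquad s_j\to s_jq^{2\ell_j-2},\qquad(u,v)\leftrightarrow(u^*,v^*).
\]
They fix $f$, $g(0)$ and each $S_j$, and they interchange $s_jq^{-2}$ with
$s_jq^{2\ell_j}$. So $M'$ satisfies (a), (b). For $0\leq k<\ell$, the
coefficients in (\ref{eq:RL}) become
\[
a'_{k,j}=\omega_kc_{k+1,j},\qquad c'_{k+1,j}=\omega_k^{-1}a_{k,j},\qquad
\omega_k=-sq^{\ell-1}\qn{k+1}/\qn{\ell-k}.
\]
The scalar $\omega_k$ does not depend on $j$. On each tensor factor define a
pairing by $(e'_h,e_k)=\delta_{hk}(\omega_0\cdots\omega_{k-1})^{-1}$, and take
the product of these pairings. This gives a nondegenerate graded pairing of
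$M'$ with $M$. By (\ref{eq:RL}) and induction on $m$, the maps $R',L'$ are
adjoint to $L,R$ respectively. The annihilator of $N$ in $M'$ is therefore
graded and invariant under $R',L'$. It does not contain $M'_0$, so it is zero
by the previous paragraph applied to $M'$. Thus $N=M$.
\end{proof}

\section{Tridiagonal pairs as $\boxtimes_q$-modules}

\begin{theorem}\label{thm:td}
Let $A,A^*$ be a tridiagonal pair of diameter $d$ on $V$. Assume that
$uu^*,vv^*$ are both nonzero, or that exactly one of them is nonzero and
$P_V(0)\neq0$. Then the following hold.
\begin{enumerate}
\item[\rm(i)] The pair is isomorphic to the pair {\rm(\ref{eq:AA})} on some
product module {\rm(\ref{eq:prod})}. In particular
$\sum_{i=0}^d(\dim E_iV)t^i=\prod_{j=1}^m(1+t+\cdots+t^{\ell_j})$.
\item[\rm(ii)] The action on this product module extends to $\boxtimes_q$. So
$V$ has an irreducible $\boxtimes_q$-module structure for which
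{\rm(\ref{eq:AA})} holds.
\end{enumerate}
\end{theorem}

\noindent
The next lemma supplies the two missing generators.

\begin{lemma}\label{lem:extend}
Let $M$ be a product module on which $x_{01},x_{12},x_{23},x_{30}$ act
irreducibly. Then there exist maps $x_{02},x_{20}$ that make $M$ a
$\boxtimes_q$-module.
\end{lemma}
\begin{proof}
Let $X=x_{i-1,i}$ and $Y=x_{i,i+1}$. For $0\leq h\leq d$ put
$F^i_h=\sum_{k=0}^hM_X(q^{2k-d})$, and put $F^i_{-1}=0$, $F^i_{d+1}=M$. By
Lemmas \ref{lem:weyl} and \ref{lem:rel}(i),(ii), the map $Y$ preserves each
$F^i_h$ and acts on $F^i_h/F^i_{h-1}$ as $q^{d-2h}$. Hence also
$F^i_h=\sum_{k=0}^hM_Y(q^{d-2k})$. Apply the same lemmas to the pairs
$(x_{i-2,i-1},X)$ and $(Y,x_{i+1,i+2})$, using the first and second
descriptions of $F^i_h$ respectively. We find that $x_{i-2,i-1}$ and
$x_{i+1,i+2}$ send $F^i_h$ into $F^i_{h+1}$.

Put $N_{h,k}=F^0_h\cap F^2_k$. For $0\leq h,k\leq d$ the above comments give
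\begin{equation}\label{eq:flags}
\begin{array}{ll}
(x_{30}-q^{2h-d})N_{h,k}\subseteq N_{h-1,k+1},\quad&
(x_{01}-q^{d-2h})N_{h,k}\subseteq N_{h-1,k+1},\\[2pt]
(x_{12}-q^{2k-d})N_{h,k}\subseteq N_{h+1,k-1},&
(x_{23}-q^{d-2k})N_{h,k}\subseteq N_{h+1,k-1}.
\end{array}
\end{equation}
So each sum $\sum_{h+k=p}N_{h,k}$ is invariant under the four maps. For $p=d-1$
it lies in $F^0_{d-1}\neq M$, so it is zero. For $p=d$ it contains
$F^0_0\neq0$, so it equals $M$. The latter sum is direct, since the
intersection of $N_{h,d-h}$ with the preceding terms lies in $N_{h-1,d-h}=0$.

Let $x_{02}$ act on $N_{h,d-h}$ as $q^{d-2h}$, and put $x_{20}=x_{02}^{-1}$. By
(\ref{eq:flags}) and Lemma \ref{lem:weyl}, each of $(x_{30},x_{02})$,
$(x_{02},x_{23})$, $(x_{12},x_{20})$, $(x_{20},x_{01})$ is a $q$-Weyl pair. The
remaining relations hold by Lemma \ref{lem:rel}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:td}]
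By hypothesis, every root of $P_V$ equals $f(z)$ for some nonzero $z\in\F$. We
choose strings one at a time. Suppose that $S_1,\ldots,S_{i-1}$ have been
chosen, and that
\[
Q_i=P_V\Big/\prod_{j<i}\ \prod_{z\in S_j}(\lambda-f(z))
\]
is a polynomial of positive degree. Choose $s_i\neq0$ and $\ell_i\geq1$, with
$\ell_i$ as large as possible, such that
$\prod_{k=0}^{\ell_i-1}(\lambda-f(s_iq^{2k}))$ divides $Q_i$. The process stops
when $Q_{m+1}=1$. Let $M$ be the resulting product module. It has diameter $d$,
and $P_M=P_V$ by Lemma \ref{lem:drin}.

By Proposition \ref{prop:td}(ii) we have $P_V(g(0))\neq0$, so condition (a) of
Proposition \ref{prop:irr} holds. By the maximality of $\ell_i$, neither
$f(s_iq^{-2})$ nor $f(s_iq^{2\ell_i})$ is a root of $Q_{i+1}$, so condition (b)
holds. Therefore $M$ is an irreducible split space. It has the same $\zeta_i$ as
$V$, and hence the same nonzero $\chi$. By Lemmas \ref{lem:irr} and
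\ref{lem:rel}(iii), the maps (\ref{eq:AA}) form a tridiagonal pair on $M$. It is
isomorphic to the given pair by Proposition \ref{prop:td}(iii). This proves (i),
and (ii) follows from Lemma \ref{lem:extend}.
\end{proof}

\noindent
We end this section with two facts about the case $u^*=0$. The first is a form
of the main theorem of \cite{fn}; we include a proof in our normalization.

\begin{proposition}\label{prop:converse}
Assume that $q$ is not a root of unity, $u^*=0$ and $vv^*\neq0$. Let $A,A^*$ be
a tridiagonal pair on $V$. Then $V$ has a $\boxtimes_q$-module structure
satisfying {\rm(\ref{eq:AA})} if and only if $P_V(0)\neq0$. This structure is
unique, and is isomorphic to a product module.
\end{proposition}
\begin{proof}
Sufficiency is Theorem \ref{thm:td}. Suppose that a structure is given. It is
irreducible, and $x_{30}=(A^*-\eta^*)/v^*$ has eigenvalues $q^{d-2i}$
$(0\leq i\leq d)$. So Proposition \ref{prop:known} applies with this $d$ and
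$\varepsilon=1$. Together with Definition \ref{def:qtet}(iii), it shows that
$x_{12},x_{30}$ is a tridiagonal pair with parameters $v=v^*=1$ and all others
$0$. For these parameters $f(z)=z^{-1}$ and $g=0$, so the Drinfel'd polynomial
$P^\circ$ of this pair has $P^\circ(0)\neq0$. By Theorem \ref{thm:td} and the
last assertion of Proposition \ref{prop:known}, the $\boxtimes_q$-module $V$ is
isomorphic to a product module.

Apply Lemma \ref{lem:drin} to this module with both sets of parameters. We get
$P^\circ=\prod(\lambda-z^{-1})$ and $P_V=\prod(\lambda-vv^*z^{-1})$, where $z$
runs through the strings. Hence $P_V(0)\neq0$, and $P_V$ determines $P^\circ$.
By Propositions \ref{prop:td}(iii) and \ref{prop:known}, any two structures are
isomorphic. An isomorphism between them commutes with $A,A^*$, so it is a
scalar, and the structures coincide.
\end{proof}

\begin{lemma}\label{lem:P0}
With the assumptions of Proposition {\rm\ref{prop:converse}}, suppose $u\neq0$.
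Let $d$ be the diameter, and define $\mu_j$ by $E^*_0E_jE^*_0=\mu_jE^*_0$. Then
\[
P_V(0)=(-vv^*q^{d-1})^d\sum_{j=0}^d\mu_j\,(u/v)^jq^{2j(j-d)}.
\]
\end{lemma}
\begin{proof}
By (\ref{eq:zeta}),
\[
\zeta_i=\prod_{h=1}^i(\theta^*_0-\theta^*_h)\;
\sum_{k=0}^d\mu_{d-k}\prod_{h=0}^{i-1}(\theta_{d-k}-\theta_{d-h}).
\]
Put $t_k=(v/u)q^{2k-2d}$. We have $g(2h)=uv^*q^{2h}$ and
\[
\theta^*_0-\theta^*_h=v^*q^{d-h}\qn h,\qquad
\theta_{d-k}-\theta_{d-h}=-uq^{d-k-h}\qn{k-h}(1-t_kq^{2h}).
\]
Substituting in Definition \ref{def:split}, we find that $P_V(0)$ equals
\[
(-uv^*q^{d-1})^d\sum_{k=0}^d\mu_{d-k}\sum_{i=0}^k(-1)^iq^{i(1-k)}
\prod_{h=0}^{i-1}\frac{\qn{k-h}(1-t_kq^{2h})}{\qn{h+1}}.
\]
The inner sum is ${}_2\phi_1(q^{-2k},t_k;0;q^2,q^2)$, which equals $t_k^k$ by the
$q$-Chu--Vandermonde formula \cite[(1.5.3)]{gr}. Now put $j=d-k$.
\end{proof}

\section{Distance-regular graphs; preliminaries}

From now on $\F=\C$. We use the standard terminology of \cite{bcn,sub1}; a
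summary can be found in \cite[Section 4]{source}.

\begin{assumption}\label{ass}\rm
The graph $\Gamma$ is distance-regular with diameter $D\geq3$. It is
$Q$-polynomial with respect to an ordering $\{E_i\}_{i=0}^D$ of its primitive
idempotents, and its eigenvalue and dual eigenvalue sequences are given by
(\ref{eq:graph}). We fix a vertex $x$, and let $\{E^*_i\}_{i=0}^D$, $A^*$, $T$
be the dual idempotents, dual adjacency matrix and subconstituent algebra with
respect to $x$.
\end{assumption}

\noindent
The $E_i$ and $E^*_i$ are real symmetric matrices, and $T$ is semisimple. Let $W$
be an irreducible $T$-module. There are integers $\rho,\tau,d$ such that
$E^*_iW\neq0$ exactly for $\rho\leq i\leq\rho+d$, and $E_iW\neq0$ exactly for
$\tau\leq i\leq\tau+d$. They are called the endpoint, dual endpoint and diameter
of $W$. By \cite[Example 1.4]{itt}, the matrices $A,A^*$ act on $W$ as a
tridiagonal pair of diameter $d$. By (\ref{eq:graph}) its parameters are
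$\eta,\eta^*$ and
\begin{equation}\label{eq:local}
\begin{array}{ll}
u_W=uq^{2\tau+d-D},\qquad&v_W=vq^{D-d-2\tau},\\[2pt]
u^*_W=u^*q^{2\rho+d-D},&v^*_W=v^*q^{D-d-2\rho}.
\end{array}
\end{equation}
Let $\Phi,\Psi$ be the central elements of $T$ that act on each such $W$ as
$q^{\rho+\tau+d-D}$ and $q^{\rho-\tau}$ respectively. These are the matrices
$\Phi,\Psi$ of \cite{source}; see \cite[Lemma 6.5]{source}, whose proof makes
no use of thinness.

\begin{lemma}\label{lem:local}
Let $W_1,\ldots,W_r$ represent the isomorphism classes of irreducible
$T$-modules. The homomorphisms $\vartheta:\boxtimes_q\to T$ that satisfy
{\rm(\ref{eq:main})} correspond bijectively to the ways of choosing, on each
$W_i$, a $\boxtimes_q$-module structure that satisfies {\rm(\ref{eq:AA})} for the
parameters {\rm(\ref{eq:local})}.
\end{lemma}
\begin{proof}
By semisimplicity $T\cong\prod_i{\rm End}(W_i)$. On $W$ the elements
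$\Phi\Psi^{-1}$ and $\Phi\Psi$ act as $q^{2\tau+d-D}$ and $q^{2\rho+d-D}$, so
(\ref{eq:main}) becomes (\ref{eq:AA}).
\end{proof}

\noindent
Write $[i]=1+b+\cdots+b^{i-1}$. The graph $\Gamma$ has {\it classical
parameters} $(D,b,\alpha,\beta)$ if its intersection numbers are
\[
c_i=[i](1+\alpha[i-1]),\qquad b_i=([D]-[i])(\beta-\alpha[i]).
\]
Suppose that this holds with $b\neq1$. By \cite[Proposition 6.2.1 and Section
8.4]{bcn}, $b$ is an integer with $|b|\geq2$, and $\Gamma$ has a $Q$-polynomial
structure in which $\theta_i=[D-i](\beta-\alpha[i])-[i]$ and $\theta^*_i$ is a
nonconstant affine function of $b^{-i}$. We always use this structure. Choose $q$
with $q^2=b$, and put $\Omega=\alpha+\beta(b-1)$. Then Assumption \ref{ass} holds
with
\begin{equation}\label{eq:cl}
u=\frac{q^D(\alpha-b+1)}{(b-1)^2},\qquad v=\frac{q^D\Omega}{(b-1)^2},\qquad
u^*=0,\qquad v^*\neq0.
\end{equation}

\begin{lemma}\label{lem:sign}
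We have $b^D\Omega>0$. In particular $v\neq0$.
\end{lemma}
\begin{proof}
For $0\leq i<D$ we have $(b-1)^2b_i=(b^D-b^i)(\Omega-\alpha b^i)$, so
$b^D(\Omega-\alpha b^i)>0$. If $b<0$, add $-b$ times the case $i=0$ to the case
$i=1$; this gives $(1-b)b^D\Omega>0$. Suppose $b>0$. Then
$\alpha(b+1)=c_2-b-1$ is an integer, and $1+\alpha(b+1)=c_3/[3]>0$. So
$\alpha\geq0$, and the case $i=0$ gives the result.
\end{proof}

\section{A homomorphism $\vartheta:\boxtimes_q\to T$}

We can now give the main results. The first one proves the conjecture at the
end of \cite{source}.

\begin{theorem}\label{thm:racah}
Under Assumption {\rm\ref{ass}}, suppose that $u,v,u^*,v^*$ are nonzero. Then
there is a $\C$-algebra homomorphism $\vartheta:\boxtimes_q\to T$ that satisfies
{\rm(\ref{eq:main})}.
\end{theorem}
\begin{proof}
For each irreducible $T$-module the four scalars (\ref{eq:local}) are nonzero.
Apply Theorem \ref{thm:td} and Lemma \ref{lem:local}.
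\end{proof}

\begin{theorem}\label{thm:classical}
Assume that $\Gamma$ has classical parameters $(D,b,\alpha,\beta)$ with
$b=q^2\neq1$. Then at most one $\C$-algebra homomorphism
$\vartheta:\boxtimes_q\to T$ satisfies {\rm(\ref{eq:main})}. Moreover the
following hold.
\begin{enumerate}
\item[\rm(i)] If $\alpha/(b-1)\geq1$ then $\vartheta$ exists.
\item[\rm(ii)] If $\alpha=0$ then $\vartheta$ does not exist.
\item[\rm(iii)] Suppose $\alpha\neq b-1$, and put
\[
\Lambda=\sum_{i=0}^D\Bigl(\frac{\alpha-b+1}{\Omega}\Bigr)^ib^{i(i-D)}E_i.
\]
Then $\vartheta$ exists if and only if $\overline w^{\,t}\Lambda w\neq0$ for
every irreducible $T$-module $W$ and every nonzero $w\in E^*_\rho W$, where $\rho$
is the endpoint of $W$.
\end{enumerate}
\end{theorem}
\begin{proof}
By (\ref{eq:cl}) and Lemma \ref{lem:sign}, Proposition \ref{prop:converse}
applies to each irreducible $T$-module $W$. So by Lemma \ref{lem:local} there is
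at most one $\vartheta$, and it exists if and only if $P_W(0)\neq0$ for all $W$.

(iii) Apply Lemma \ref{lem:P0} to $W$. We have
$\mu_j\,\overline w^{\,t}w=\overline w^{\,t}E_{\tau+j}w$, and by (\ref{eq:local}),
\[
(u_W/v_W)^jq^{2j(j-d)}=(u/v)^jb^{j(2\tau+j-D)}.
\]
Since $u/v=(\alpha-b+1)/\Omega$, the right side is the coefficient of $E_{\tau+j}$
in $\Lambda$ divided by the coefficient of $E_\tau$. Hence $P_W(0)$ is a nonzero
multiple of $\overline w^{\,t}\Lambda w$.

(i) If $\alpha=b-1$ then $u=u^*=0$. So $g=0$, and $P_W(0)\neq0$ by Proposition
\ref{prop:td}(ii). Suppose $\alpha/(b-1)>1$. Since $b$ and $b-1$ have the same
sign, $b(\alpha-b+1)>0$. The coefficient of $E_i$ in $\Lambda$ is
\[
b^{i(i-1)}\Bigl(\frac{b(\alpha-b+1)}{b^D\Omega}\Bigr)^i.
\]
This is positive, by Lemma \ref{lem:sign} and since $i(i-1)$ is even. So
$\Lambda$ is positive definite, and (iii) applies.

(ii) Suppose that $\vartheta$ exists. Let $W$ be the primary $T$-module, which
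has $\rho=\tau=0$, diameter $D$ and dimension $D+1$. By Proposition
\ref{prop:converse} it is isomorphic to a product module. Since
$\sum\ell_j=D$ and $\prod(\ell_j+1)=D+1$, there is just one factor $M(s,D)$. By
(\ref{eq:ac}),
\[
\zeta_1=\qn1\qn D\bigl(vv^*s^{-1}q^{1-D}-uv^*q^{D-1}\bigr).
\]
On the other hand $E^*_0AE^*_0=0$, and $\alpha=0$ gives
$\theta_D=-[D]=u\qn D$. So by (\ref{eq:zeta}),
\[
\zeta_1=-\theta_D(\theta^*_0-\theta^*_1)=-\qn1\qn D\,uv^*q^{D-1}.
\]
Comparing the two values gives $vv^*=0$, a contradiction.
\end{proof}

\begin{example}\rm
The parameters below are from \cite[Chapter 6]{bcn} and \cite{twisted}; here $r$
is a prime power.
\begin{center}
\begin{tabular}{l|c|c|c}
graphs&$b$&$\alpha$&$\vartheta$ exists\\ \hline
Grassmann, twisted Grassmann&$r$&$r$&yes\\
half dual polar, Ustimenko&$r^2$&$r^2+r$&yes\\
unitary dual polar, second structure&$-r$&$r(r+1)/(1-r)$&yes\\
forms graphs (see \cite{selfdual})&$r,\ r^2,\ -r$&$b-1$&yes\\
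dual polar, Hemmeter&$r$&$0$&no
\end{tabular}
\end{center}
The answer is the same for every base vertex. The three families recently
constructed in \cite{new} have the intersection arrays of graphs in the second,
fourth and fifth rows, so they are covered as well.
\end{example}

\begin{remark}\rm
Whenever $\vartheta$ exists, (\ref{eq:main}) shows that
$\vartheta(\boxtimes_q),\Phi,\Psi$ generate $T$. Composing $\vartheta$ with the
maps of \cite[Theorem 3.3]{source} gives four homomorphisms from
$U_q(\widehat{\mathfrak{sl}}_2)$ into $T$.
\end{remark}

\begin{remark}\rm
On an irreducible $T$-module, $\Lambda$ is up to a scalar the analogue of the
element $W^{-2}$ of \cite{ter}. Summation formulas like the one used in Lemma
\ref{lem:P0} appear in \cite[Section 6]{ter}.
\end{remark}

\noindent
When $\alpha\neq0$ and $\alpha/(b-1)<1$ the matrix $\Lambda$ is indefinite. In
this range we have only the criterion in Theorem \ref{thm:classical}(iii), and we
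do not know whether it is always satisfied.

\begin{thebibliography}{99}

\bibitem{bcn} A. E. Brouwer, A. M. Cohen, and A. Neumaier.
{\it Distance-Regular Graphs.} Springer-Verlag, Berlin, 1989.

\bibitem{cp} V. Chari and A. Pressley. Quantum affine algebras.
{\em Comm. Math. Phys.} {\bf 142} (1991), 261--283.

\bibitem{twisted} E. R. van Dam and J. H. Koolen. A new family of
distance-regular graphs with unbounded diameter.
{\em Invent. Math.} {\bf 162} (2005), 189--193.

\bibitem{fn} D. Funk-Neubauer. Tridiagonal pairs and the $q$-tetrahedron algebra.
{\em Linear Algebra Appl.} {\bf 431} (2009), 903--925. {\tt arXiv:0806.0901}.

\bibitem{gr} G. Gasper and M. Rahman. {\it Basic Hypergeometric Series.}
Second edition. Cambridge University Press, Cambridge, 2004.

\bibitem{irt} T. Ito, H. Rosengren, and P. Terwilliger. Evaluation modules for
the $q$-tetrahedron algebra. {\em Linear Algebra Appl.} {\bf 451} (2014),
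107--168.

\bibitem{itt} T. Ito, K. Tanabe, and P. Terwilliger. Some algebra related to $P$-
and $Q$-polynomial association schemes. {\em DIMACS Ser. Discrete Math. Theoret.
Comput. Sci.} {\bf 56} (2001), 167--192.

\bibitem{qtet} T. Ito and P. Terwilliger. The $q$-tetrahedron algebra and its
finite dimensional irreducible modules. {\em Comm. Algebra} {\bf 35} (2007),
3415--3439. {\tt arXiv:math/0602199}.

\bibitem{selfdual} T. Ito and P. Terwilliger. Distance-regular graphs and the
$q$-tetrahedron algebra. {\em European J. Combin.} {\bf 30} (2009), 682--697.
{\tt arXiv:math/0608694}.

\bibitem{source} T. Ito and P. Terwilliger. Distance-regular graphs of $q$-Racah
type and the $q$-tetrahedron algebra. {\em Michigan Math. J.} {\bf 58} (2009),
241--254. {\tt arXiv:0708.1992}.

\bibitem{qracah} T. Ito and P. Terwilliger. Tridiagonal pairs of $q$-Racah type.
{\em J. Algebra} {\bf 322} (2009), 68--93. {\tt arXiv:0807.0271}.

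\bibitem{aug} T. Ito and P. Terwilliger. The augmented tridiagonal algebra.
{\em Kyushu J. Math.} {\bf 64} (2010), 81--144. {\tt arXiv:0904.2889}.

\bibitem{miki} K. Miki. Finite dimensional modules for the $q$-tetrahedron
algebra. {\em Osaka J. Math.} {\bf 47} (2010), 559--589.

\bibitem{sharp} K. Nomura and P. Terwilliger. Sharp tridiagonal pairs.
{\em Linear Algebra Appl.} {\bf 429} (2008), 79--99.

\bibitem{structure} K. Nomura and P. Terwilliger. The structure of a tridiagonal
pair. {\em Linear Algebra Appl.} {\bf 429} (2008), 1647--1662.

\bibitem{new} Z. Qiao, Z.-J. Xia, H.-J. Ge, and J. H. Koolen. Three new families
of distance-regular graphs with unbounded diameter. {\tt arXiv:2612.05259}.

\bibitem{sub1} P. Terwilliger. The subconstituent algebra of an association
scheme I. {\em J. Algebraic Combin.} {\bf 1} (1992), 363--388.

\bibitem{ter} P. Terwilliger. Tridiagonal pairs of $q$-Racah type and the
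$q$-tetrahedron algebra. {\em J. Pure Appl. Algebra} {\bf 225} (2021), 106632.
{\tt arXiv:2006.02511}.

\end{thebibliography}
\end{document}
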